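\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}

\title{Packing edge disjoint cliques of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi_r(n,k)$ be the number of edge disjoint $r$-cliques guaranteed in an $n$-vertex graph with $k$ edges more than the Tur\'an number $t_{r-1}(n)$. Balogh and Wigal proved Gy\H{o}ri's conjecture that $\phi_r(n,k)\ge(2-o(1))k/r$ for fixed $r$. We determine $\phi_r(n,k)$ up to an absolute constant factor: its order is $\min\{k,n^2/r^2\}$ for $r\le c\sqrt n$, and $\min\{k,n/r\}$ for $r\ge2\sqrt n$. We also show that Gy\H{o}ri's bound holds for all $r=o(\sqrt n)$, where $\sqrt n$ is the correct threshold. Both results rest on a packing version of the stability theorem whose constants do not depend on $r$.
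\end{abstract}

\section{Introduction}

Write $t_r(n)$ for the size of the balanced complete $r$-partite graph on $n$ vertices, and $\nu_r(G)$ for the largest number of pairwise edge disjoint $r$-cliques in a graph $G$. By Tur\'an's theorem, one edge more than $t_{r-1}(n)$ forces an $r$-clique. A problem that goes back to Erd\H{o}s \cite{Erdos1971} asks how many edge disjoint $r$-cliques are forced by $k$ extra edges. In other words, it asks for
\[ \phi_r(n,k)=\min\{\nu_r(G): |V(G)|=n,\ e(G)=t_{r-1}(n)+k\}. \]
We always assume that $3\le r\le n$ and $1\le k\le\binom n2-t_{r-1}(n)$.

There are three immediate upper bounds:
\begin{equation}\label{eq:upper}
\phi_r(n,k)\le k,\qquad \phi_r(n,k)\le\frac{3n^2}{2r^2},\qquad\text{and}\qquad \phi_r(n,k)\le\frac{2n}r\ \text{ if } r\ge2\sqrt n.
\end{equation}
The first comes from adding $k$ edges to the Tur\'an graph, and the second from counting edges. The third holds because $j=\lceil2n/r\rceil$ edge disjoint $r$-cliques would cover at least $jr-\binom j2\ge3jr/4>n$ vertices.

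In the other direction, the decomposition theorems of Erd\H{o}s, Goodman and P\'osa \cite{EGP}, Bollob\'as \cite{Bollobas}, and Gy\H{o}ri and Tuza \cite{GT} give lower bounds of order $k/r^2$. Much more is known when $r$ is fixed and $n\to\infty$.

\begin{theorem}[Gy\H{o}ri \cite{Gyori}]\label{thm:gyori}
If $r$ is fixed and $k=o(n^2)$, then $\phi_r(n,k)=(1-o(1))k$.
\end{theorem}

Gy\H{o}ri conjectured a bound valid for all $k$. It was established for triangles by Kr\'al', Lidick\'y, Martins and Pehova \cite{KLMP}, and in general by Balogh and Wigal.

\begin{theorem}[Balogh and Wigal \cite{BW}]\label{thm:bw}
For every $r\ge3$ and $\varepsilon>0$, if $n$ is sufficiently large, then $\phi_r(n,k)\ge(2-\varepsilon)k/r$ for all $k$.
\end{theorem}

The complete graph shows that the constant $2$ is best possible. Still for fixed $r$, Bai, He, Ma and Yan \cite{BHMY} found the second order term in Theorem~\ref{thm:gyori}, and He and Ma \cite{HM} found the best constant in Theorem~\ref{thm:bw} when a larger clique is forbidden.

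These results leave the dependence on $r$ open in two ways. First, when $k$ has order $n^2/r^2$, Theorem~\ref{thm:bw} and \eqref{eq:upper} are a factor of order $r$ apart, however large $n$ is. Second, Theorem~\ref{thm:bw} is obtained by rounding a fractional packing with the theorem of Haxell and R\"odl \cite{HR}, which needs $n$ to be enormous compared with $r$. We prove that the bounds \eqref{eq:upper} give the true order of magnitude, except possibly when $r=\Theta(\sqrt n)$, and that both theorems above extend to all $r=o(\sqrt n)$.

\begin{theorem}\label{thm:phi}
There is an absolute constant $c>0$, and for every $\varepsilon>0$ there is a $\delta>0$, such that the following hold for all $n$, $r$ and $k$.
\begin{enumerate}
\item[(i)] If $r\le c\sqrt n$, then $\phi_r(n,k)\ge c\min\{k,n^2/r^2\}$.
\item[(ii)] If $r\le\delta\sqrt n$ and $k\le\delta n^2/r^2$, then $\phi_r(n,k)\ge(1-\varepsilon)k$.
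\item[(iii)] If $r\le\delta\sqrt n$, then $\phi_r(n,k)\ge(2-\varepsilon)k/r$.
\item[(iv)] For every $r$, we have $\phi_r(n,k)\ge c\min\{k,n/r\}$.
\end{enumerate}
\end{theorem}

By \eqref{eq:upper}, each of (i)--(iii) fails for some $k$ when $2\sqrt n\le r=o(n)$.

Our main result describes the packing number of each individual graph near or above the Tur\'an density. Let $D_r(G)$ be the least number of edges whose deletion makes $G$ $(r-1)$-partite, so that $\nu_r(G)\le D_r(G)$. F\"uredi \cite{Furedi} proved the stability theorem in the following form: if $\nu_r(G)=0$, then $e(G)\le t_{r-1}(n)-D_r(G)$. A version that counts all $r$-cliques was given in \cite{BBCLMS}. The following is a version for packings.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$, and for every $\varepsilon>0$ there is a $\delta>0$, with the following property. Let $r\ge3$, and let $G$ be an $n$-vertex graph with
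\begin{equation}\label{eq:hyp}
e(G)\ge\left(1-\frac1{r-1}\right)\frac{n^2}2-c\,D_r(G).
\end{equation}
\begin{enumerate}
\item[(a)] If $r\le c\sqrt n$, then $\nu_r(G)\ge c\min\{D_r(G),n^2/r^2\}$.
\item[(b)] If $r\le\delta\sqrt n$ and $D_r(G)\le\delta n^2/r^2$, then $\nu_r(G)\ge(1-\varepsilon)D_r(G)$.
\end{enumerate}
\end{theorem}

To pass from Theorem~\ref{thm:main} to $\phi_r(n,k)$, we have to account for the rounding in $t_{r-1}(n)$. We use the standard estimate $t_p(n)\ge(1-1/p)n^2/2-p/8$, together with the following observation.

\begin{lemma}\label{lem:divisible}
Let $p\ge2$ and $1\le k<n/(4p)$. Every $n$-vertex graph with at least $t_p(n)+k$ edges has a subgraph with $n'=p\lfloor n/p\rfloor\ge n/2$ vertices and $(1-1/p)n'^2/2+k$ edges.
\end{lemma}

\begin{proof}
Suppose that a graph has $j$ vertices and exactly $t_p(j)+k$ edges, where $n'<j\le n$. Put $d=t_p(j)-t_p(j-1)$. In the Tur\'an graph on $j$ vertices, more than $2k$ vertices have degree $d$ and the others have degree $d+1$. Hence our graph has a vertex of degree at most $d$. Delete this vertex and any surplus edges, and repeat.
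\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}(i) and (ii) assuming Theorem~\ref{thm:main}]
Let $e(G)=t_{r-1}(n)+k$, so that $D_r(G)\ge k$. If $k\ge r$, then $G$ satisfies \eqref{eq:hyp} and we are done. If $k<r$, then $k<n/(4r)$, and we apply Theorem~\ref{thm:main} to the subgraph given by Lemma~\ref{lem:divisible}. This only changes the values of $c$ and $\delta$.
\end{proof}

The proof of Theorem~\ref{thm:main} uses neither fractional packings nor regularity. We place a transversal design at random on the vertex set and find cliques inside its blocks. Averaging over a random design is a known device, see for instance \cite{KS}. The difficulty is that the blocks may have only $O(r)$ vertices. A uniformly random set of this size misses a positive proportion of the classes of the Tur\'an graph, whereas we cannot afford to lose one. We therefore sample from the classes of a suitable partition, and show that the remaining loss is outweighed by a remainder term in Tur\'an's theorem.

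Section~\ref{sec:tools} contains these three ingredients. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and complete the proof of Theorem~\ref{thm:phi} in Section~\ref{sec:phi}. Section~\ref{sec:conclusion} records what remains open.

\section{Partitions and samples}\label{sec:tools}

The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $x_+=\max\{x,0\}$. We write $\omega(G)$ for the clique number. For a vertex $x$, let $N(x)$ be its neighborhood and let $M(x)=V(G)\setminus N(x)$. Note that $x\in M(x)$. A \emph{bad triple} is a set of three vertices that spans exactly one edge.

Let $G$ have positive vertex weights $w$. For a vertex set $U$, put $w(U)=\sum_{x\in U}w(x)$ and $\pi(U)=\prod_{x\in U}w(x)$. The weight of a family of pairs is the sum of $\pi$ over its members. Define $m(x)=w(M(x))$ and
\[ \Phi(G)=\sum_xw(x)\bigl(2-m(x)\bigr),\qquad
\Delta(G)=\sum_xw(x)\bigl(1-m(x)\bigr)^2+\sum_{T\text{ bad}}\pi(T). \]
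Thus $\Delta(G)=0$ exactly when $G$ is complete multipartite with all classes of weight $1$, and in that case $\Phi(G)$ is the number of classes.

Consider a partition of $V(G)$ into classes $V_1,\dots,V_\ell$ of weights $s_1,\dots,s_\ell$. A pair is \emph{wrong} if it is an edge inside a class or a non-edge between two classes. Let $I$ and $J$ be the weights of the wrong pairs of the first and of the second kind. Since $\sum_xw(x)m(x)=\sum_is_i^2-2I+2J$, we have
\begin{equation}\label{eq:identity}
\ell-\Phi(G)=\sum_i(1-s_i)^2-2I+2J.
\end{equation}
We write $b(x)$ for the total weight of the vertices that form a wrong pair with $x$.

The inequality $\omega(G)\ge\Phi(G)$ is a form of Tur\'an's theorem. The next lemma adds two remainder terms. The first comes from the Caro--Wei bound \cite{Caro,Wei}, and the second from F\"uredi's analysis \cite{Furedi} of Erd\H{o}s's degree majorization algorithm.

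\begin{lemma}\label{lem:remainder}
Every weighted graph $G$ satisfies
\[ \omega(G)\ge\Phi(G)+\frac12\sum_xw(x)\frac{(1-m(x))^2}{m(x)}+\frac13\sum_{T\text{ bad}}\frac{\pi(T)}{\sum_{x\in T}m(x)}. \]
\end{lemma}

\begin{proof}
Put $W_1=V(G)$. While $W_i\ne\emptyset$, choose $v_i\in W_i$ minimizing $w(M(v_i)\cap W_i)$, and set $V_i=M(v_i)\cap W_i$ and $W_{i+1}=W_i\setminus V_i$. This gives a partition into $\ell$ classes. The vertices $v_i$ form a clique, so $\ell\le\omega(G)$.

Every $x\in V_i$ satisfies $m(x)\ge w(M(x)\cap W_i)\ge s_i$. Therefore
\[ \ell\ge\sum_x\frac{w(x)}{m(x)}=\Phi(G)+\sum_xw(x)\frac{(1-m(x))^2}{m(x)}. \]
The inequality $w(M(x)\cap W_i)\ge s_i$ also says that $w(N(x)\cap V_i)\le w(M(x)\cap W_{i+1})$. Multiplying by $w(x)$ and summing gives $2I\le J$. By \eqref{eq:identity}, it follows that $\ell-\Phi(G)\ge J\ge\frac23(I+J)$.

Every bad triple contains a wrong pair. Moreover, if a bad triple contains $x$ and $y$, then its third vertex lies in $M(x)\cup M(y)$. Hence the last sum in the statement is at most $I+J$. The lemma follows by averaging our two lower bounds on $\ell$.
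\end{proof}

We next find a partition whose defects are controlled by $\Delta(G)$. Charging wrong pairs to bad triples is an idea from correlation clustering \cite{ACN}.

\begin{lemma}\label{lem:partition}
Let $G$ be a weighted graph with $w(V(G))\ge1/4$, in which $w(x)\le1/4$ and $m(x)\le2$ for every $x$. Then $V(G)$ has a partition with $1/4\le s_i\le9/4$ for all $i$ and
\[ \sum_i(1-s_i)^2+I+J=O(\Delta(G)). \]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(G)$ and define
\[ g(v)=\sum_{x\in M(v)}w(x)\,w\bigl(M(x)\mathbin\triangle M(v)\bigr). \]
The sum $\sum_vw(v)g(v)$ counts each bad triple four times and counts nothing else, so it is at most $4\Delta$.

Start with $W=V(G)$ and $R=\emptyset$, and repeat the following until $W$ is empty. If some $x\in W$ has $w(M(x)\cap W)<1/4$, move $x$ from $W$ to $R$. Otherwise, choose $v\in W$ with
\[ g(v)\le4\sum_{x\in M(v)\cap W}w(x)g(x), \]
make $U=M(v)\cap W$ a class, and remove it from $W$. Such a vertex exists, because the inequality obtained by multiplying by $w(v)$ and summing over $v\in W$ is true. When $U$ is created, \emph{record} the edges inside $U$ and the non-edges between $U$ and $W\setminus U$. These pairs have weight at most $g(v)$. As the classes are disjoint, all recorded pairs together have weight at most $16\Delta$.

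The sum $\sum_{x\in R}w(x)m(x)$ runs over the ordered pairs $(x,y)$ with $x\in R$ and $y\in M(x)$. The pairs in which $y$ was in $W$ just before $x$ was moved contribute at most $w(R)/4$. By symmetry, so do those in which $y$ entered $R$ before $x$. All remaining pairs are recorded. Since $u\ge3/4-(1-u)^2$ for every real $u$, we get
\[ \frac34w(R)-\Delta\le\sum_{x\in R}w(x)m(x)\le\frac12w(R)+16\Delta. \]
Thus $w(R)\le68\Delta$.

Split $R$ into new classes of weight between $1/4$ and $1/2$ and a remainder of weight less than $1/4$. Add the remainder to any class; one exists because $w(V(G))\ge1/4$. Now $1/4\le s_i\le9/4$ for all $i$, and so $b(x)\le5$ for all $x$. Every wrong pair that avoids $R$ is recorded, whence $I+J\le16\Delta+5w(R)=O(\Delta)$.

Finally, if $x\in V_i$, then $|s_i-m(x)|\le b(x)$, so $(1-s_i)^2\le2(1-m(x))^2+10b(x)$. Multiplying by $w(x)$ and summing gives $\frac14\sum_i(1-s_i)^2\le2\Delta+20(I+J)$.
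\end{proof}

An \emph{$L$-sample} from disjoint sets $V_1,\dots,V_\ell$ is the union of independent, uniformly random $L$-subsets of these sets. The last lemma of this section turns samples into packings.

\begin{lemma}\label{lem:design}
Let $L$ and $q$ be positive integers, let $V_1,\dots,V_\ell\subseteq V(G)$ be disjoint sets of size at least $Lq$, and let $S$ be an $L$-sample from them. Then $\nu_r(G)\ge q\,\E\,\nu_r(G[S])$. If $q$ is a prime and $q\ge\ell L$, then
\[ \nu_r(G)\ge q^2\,\E\,\nu_r(G[S]). \]
\end{lemma}

\begin{proof}
Independently for each $i$, fill $L$ columns of length $q$ with distinct, uniformly random vertices of $V_i$. Number all the columns $0,\dots,\ell L-1$ and index their entries by $\mathbb Z_q$. For $\alpha,\beta\in\mathbb Z_q$, let $S_{\alpha,\beta}$ consist of entry $\alpha+\beta j$ of column $j$, for every $j$. Each of these sets is distributed as $S$.

The $q$ sets $S_{\alpha,0}$ are disjoint. If $q$ is a prime and $q\ge\ell L$, then any two of the $q^2$ sets share at most one vertex. In either case, packings of the individual sets combine to a packing of $G$, and we take expectations.
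\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G$ satisfy \eqref{eq:hyp}, where $c$ is a sufficiently small absolute constant. Put
\[ p=r-1,\qquad a=n/p,\qquad D=D_r(G),\qquad \xi=D/a^2. \]
We may assume that $D>0$. A random $p$-partition shows that $D\le n^2/(2p)$, that is, $\xi\le p/2$. Give every vertex weight $1/a$. Then \eqref{eq:hyp} becomes
\begin{equation}\label{eq:Phi}
\Phi(G)=2p-\frac{n^2-2e(G)}{a^2}\ge p-2c\xi.
\end{equation}
The next lemma is the core of the proof. It does not assume that $r\le c\sqrt n$.

\begin{lemma}\label{lem:sample}
There is an absolute constant $L$ such that the following holds. If $a\ge4L$, then $V(G)$ contains at most $4p$ disjoint sets, each of size at least $a/4$, such that an $L$-sample from them contains an $r$-clique with probability $\Omega(\min\{\xi,1\})$.
\end{lemma}

\begin{proof}
As long as the current graph has a vertex $x$ with $m(x)>2$, delete it. Each deletion increases $\Phi$ by $w(x)(2m(x)-2-w(x))\ge w(x)$. Let $H$ be the graph that remains and let $\rho$ be the deleted weight. By \eqref{eq:Phi},
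\[ \sigma:=\Phi(H)-p+2c\xi\ge\rho\ge0. \]
Also $2w(V(H))\ge\Phi(H)\ge(1-c)p\ge1$. We may therefore apply Lemma~\ref{lem:partition} to $H$. It gives a partition $V_1,\dots,V_\ell$ with $|V_i|\ge a/4$ for all $i$, and hence with $\ell\le4p$. For the rest of this proof, the notation of Section~\ref{sec:tools} refers to $H$ and this partition, and $\Delta=\Delta(H)$. Let $S$ be an $L$-sample from the classes.

\begin{claim}\label{clm:mean}
If $L$ is a sufficiently large absolute constant, then $\E\,\omega(H[S])\ge\Phi(H)+\Delta/60$.
\end{claim}

\begin{proof}
Put $w'(x)=s_i/L$ for $x\in S\cap V_i$, and $w'(x)=0$ for $x\notin S$. Primed symbols refer to $H[S]$ with these weights. Let $U$ be a set of at most three vertices. Computing the probability that $U\subseteq S$ gives
\[ \E\,\pi'(U)\ge(1-3/L)\,\pi(U), \]
and $\E\,\pi'(U)=\pi(U)$ if no two vertices of $U$ lie in the same class. Moreover, conditionally on $U\subseteq S$, every $y\notin U$ has $\E\,w'(y)\le w(y)$. We estimate the expectations of the three terms that Lemma~\ref{lem:remainder} gives for $H[S]$.

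The class $S\cap V_i$ has weight exactly $s_i$. Since $\E J'=J$ and $\E I'\ge(1-3/L)I$, identity \eqref{eq:identity} gives $\E\,\Phi'\ge\Phi(H)-6I/L$.

Next, let $x\in V_i$ and let $u=\E[m'(x)\mid x\in S]$. We have
\[ m'(x)=s_i-w'(N(x)\cap V_i)+w'(M(x)\setminus V_i). \]
Conditionally on $x\in S$, the mean of $w'(y)$ is $w(y)$ for $y\notin V_i$, and it lies between $(1-1/L)w(y)$ and $w(y)$ for $y\in V_i\setminus\{x\}$. Hence $|u-m(x)|\le b(x)/L$, and in particular $u\le3$. By Jensen's inequality,
\[ \E\left[\frac{(1-m'(x))^2}{m'(x)}\,\middle|\,x\in S\right]\ge\frac{(1-u)^2}3\ge\frac{(1-m(x))^2}6-\frac{b(x)^2}{3L^2}. \]
Note that $\sum_xw(x)b(x)^2\le10(I+J)$, because $b(x)\le5$.

Finally, let $T$ be a bad triple. Conditionally on $T\subseteq S$, each $x\in T$ has $\E\,m'(x)\le2+27/(4L)\le3$. By Jensen's inequality again, the expected contribution of $T$ to the last sum in Lemma~\ref{lem:remainder} is at least $(1-3/L)\pi(T)/9\ge\pi(T)/18$.

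Altogether,
\[ \E\,\omega(H[S])\ge\Phi(H)+\frac{\Delta}{54}-O\left(\frac{I+J}L\right). \]
The claim follows, since $I+J=O(\Delta)$ with a constant independent of $L$.
\end{proof}

Fix such an $L$, and put $\gamma=\sigma+\Delta$.

\begin{claim}\label{clm:gamma}
We have $(\ell-p)_+=O(\gamma)$ and $\xi=O(\gamma)$, with constants independent of $c$.
\end{claim}

\begin{proof}
By \eqref{eq:identity}, we have $\ell-p\le\Phi(H)-p+O(\Delta)\le\sigma+O(\Delta)$. For the second bound, build a $p$-partition of $G$ as follows. Put $\min\{\ell,p\}$ of the classes $V_i$ into different parts, and assign every other vertex of $G$ to a uniformly random part. These other vertices have total weight at most $\rho+\frac94(\ell-p)_+$. Each edge that meets them ends up inside a part with probability $1/p$, and $w(V(G))=p$. Hence $\xi\le I+\rho+\frac94(\ell-p)_+=O(\gamma)$.
\end{proof}

In particular $\gamma>0$, and $2c\xi\le\gamma/120$ because $c$ is small. Let $X=(\omega(H[S])-p)_+$. By Claim~\ref{clm:mean},
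\[ \E X\ge\sigma-2c\xi+\Delta/60\ge\gamma/120. \]

To bound the second moment, let $Z_i$ be the number of edges inside $S\cap V_i$, and let $Z=\sum_iZ_i$. A clique has at most $1+Z_i$ vertices in $S\cap V_i$, so $X\le(\ell-p)_++Z$. The variables $Z_i$ are independent and lie in $[0,L^2]$, so $\operatorname{Var}Z\le L^2\,\E Z$. Also $\E Z\le16L^2I=O(\gamma)$. Therefore $\E X^2=O(\gamma+\gamma^2)$. The Cauchy--Schwarz inequality and Claim~\ref{clm:gamma} now give
\[ \mathbb P(X>0)\ge\frac{(\E X)^2}{\E X^2}=\Omega(\min\{\gamma,1\})=\Omega(\min\{\xi,1\}). \]
If $X>0$, then $S$ contains an $r$-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
As $r\le c\sqrt n$, we have $a\ge p/c^2\ge32L^2p$. Choose a prime $q$ with $a/(8L)\le q\le a/(4L)$. Then $q\ge4pL$, so Lemmas~\ref{lem:design} and~\ref{lem:sample} give
\[ \nu_r(G)=\Omega\bigl(a^2\min\{\xi,1\}\bigr)=\Omega\bigl(\min\{D,n^2/r^2\}\bigr). \]
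The implicit constant does not depend on $c$, so we may take $c$ below it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Assume that $\varepsilon<1/4$. We now let $L$ be large in terms of $\varepsilon$, and then let $\delta$ be small in terms of both. Take a partition $V_1,\dots,V_p$ of $G$ with exactly $D$ edges inside the classes. Then $I=\xi\le\delta$, and \eqref{eq:identity} and \eqref{eq:Phi} give
\begin{equation}\label{eq:close}
J\le2\xi\qquad\text{and}\qquad|s_i-1|\le2\sqrt\delta\quad\text{for all } i.
\end{equation}
The partition is optimal, so no vertex has more neighbors in its own class than in another class.

Let $S$ be an $L$-sample from the classes, and let $Y$ be the number of edges of $G[S]$ inside classes. For $v\in S\cap V_j$, put
\[ Y_{v,i}=|N(v)\cap S\cap V_i|\qquad\text{and}\qquad R_v=\sum_{i\ne j}\bigl((1-\varepsilon)Y_{v,j}-Y_{v,i}\bigr)_+. \]
Let $F$ be the graph of wrong pairs. Let $Q$ be the number of pairs of disjoint edges in $F[S]$ plus the number of triangles in $F[S]$.

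\begin{claim}\label{clm:star}
We have $\nu_r(G[S])\ge(1-\varepsilon)Y-\sum_{v\in S}R_v-6Q$.
\end{claim}

\begin{proof}
Suppose first that some $v\in S\cap V_j$ lies in every edge of $F[S]$. Then $Y=Y_{v,j}$, and $S\setminus\{v\}$ induces a complete $p$-partite graph. So $G[S]$ has $\min_iY_{v,i}\ge(1-\varepsilon)Y-R_v$ cliques of order $r$ that pairwise share only $v$.

Otherwise, either the edges of $F[S]$ form a triangle, or two of them are disjoint. In the latter case at most $2Q$ edges are disjoint from some other edge, and at most four edges meet all others. In both cases $Y\le e(F[S])\le6Q$.
\end{proof}

\begin{claim}\label{clm:loss}
We have $\E\sum_{v\in S}R_v\le32L^{3/2}\xi/\varepsilon$.
\end{claim}

\begin{proof}
Fix $v\in V_j$ and $i\ne j$, and condition on $v\in S$. Put $A=(1-\varepsilon)Y_{v,j}-Y_{v,i}$ and $\beta=|M(v)\cap V_i|/|V_i|$. We show that $\E A_+\le2\sqrt L\,\beta/\varepsilon$.

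The optimality of the partition and the inequality $|V_j|\ge(1-\varepsilon)|V_i|$ imply that $\E A\le0$. The variables $Y_{v,j}$ and $Y_{v,i}$ are independent and hypergeometric, so $\E A_+\le\sqrt{\operatorname{Var}A}\le\sqrt L$. This suffices if $\beta\ge\varepsilon/2$. If $\beta<\varepsilon/2$, consider $B=L-Y_{v,i}$, which has mean $\beta L$ and variance at most $\beta L$. Then
\[ A_+\le(B-\varepsilon L)_+\le\frac{2(B-\beta L)^2}{\varepsilon L}, \]
and so $\E A_+\le2\beta/\varepsilon$.

Each vertex lies in $S$ with probability at most $2L/a$. The sum of $\beta$ over all $v$ and $i$ is at most $4Ja\le8\xi a$. The claim follows.
\end{proof}

By \eqref{eq:close}, the graph $F$ has at most $3\xi a^2$ edges, and hence at most $(3\xi a^2)^{3/2}$ triangles. Any $h$ given vertices all lie in $S$ with probability at most $(2L/a)^h$. Thus $\E Q=O(L^4\xi^2+L^3\xi^{3/2})$. Also $\E Y\ge L(L-1)\xi/(1+2\sqrt\delta)^2$. By Claims~\ref{clm:star} and~\ref{clm:loss},
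\[ \E\,\nu_r(G[S])\ge L^2\xi\left(\frac{(1-\varepsilon)(1-1/L)}{(1+2\sqrt\delta)^2}-\frac{32}{\varepsilon\sqrt L}-O(L^2\sqrt\delta)\right)\ge(1-2\varepsilon)L^2\xi. \]
Since $a\ge p/\delta^2$, the prime number theorem provides a prime $q$ with $(1-\varepsilon)a/L\le q\le(1-2\sqrt\delta)a/L$, and this prime is at least $pL$. Lemma~\ref{lem:design} gives $\nu_r(G)\ge(1-4\varepsilon)D$. Replacing $\varepsilon$ by $\varepsilon/4$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:phi}}\label{sec:phi}

Parts (i) and (ii) were derived in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:phi}(iii)]
Let $c$ be the constant from (i). Assume that $\varepsilon<1$ and put $\eta=\varepsilon/16$. Let $r_0$ be large in terms of $\varepsilon$, and let $\delta$ be small in terms of both. If $r\le r_0$, then Theorem~\ref{thm:bw} applies, because $n\ge9/\delta^2$. If $r>r_0$ and $k\le cn^2/(2r)$, then (i) already gives $\phi_r(n,k)\ge2k/r$. We may thus assume that $r>r_0$ and $y:=2kr/n^2>c$.

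Let $e(G)=t_{r-1}(n)+k$, and write the average of $|M(v)|$ as $\mu n/r$, where $\mu>0$. Then $e(G)=(1-\mu/r)n^2/2$, so
\[ y\le\frac r{r-1}-\mu+\frac{r^2}{4n^2}\le1-\mu+\frac2r. \]
Hence $1-\mu\ge(1-\eta)y\ge c/2$. Put $z=\sqrt{1-\mu}$ and $L=\lceil(1+\eta)r/z\rceil\le(1+2\eta)r/z$.

Draw $L$ vertices independently and uniformly at random, and let $X$ be the clique number of the graph they induce. Select a vertex $v$ if it is the first drawn vertex that lies in $M(v)$. As in the Caro--Wei argument, the selected vertices form a clique. By convexity,
\[ \E X\ge\sum_v\frac{1-e^{-L|M(v)|/n}}{|M(v)|}=\sum_v\int_0^{L/n}e^{-u|M(v)|}\,du\ge r\int_0^{L/r}e^{-\mu u}\,du. \]
For $0<z<1$ we have $1/z-z\ge2\log(1/z)$, and therefore
\[ \int_0^{1/z}e^{-\mu u}\,du=\frac{1-e^{-(1/z-z)}}{1-z^2}\ge1. \]
As $L/r\ge1/z+\eta$, it follows that $\E X\ge(1+\eta e^{-2/z})r$.

Changing one draw changes $X$ by at most $1$, so $\operatorname{Var}X\le L$ by the Efron--Stein inequality. Since $z\ge\sqrt{c/2}$ and $r>r_0$, Chebyshev's inequality gives $\mathbb P(X\ge r)\ge1-\eta$. The drawn vertices can be extended to a uniformly random $L$-set, which then also contains an $r$-clique with probability at least $1-\eta$.

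As $\delta$ is small, there is a prime $q\ge L$ with $(1-\eta)n/L\le q\le n/L$. Lemma~\ref{lem:design}, with $\ell=1$, gives
\[ \nu_r(G)\ge(1-\eta)q^2\ge\frac{(1-\eta)^4}{(1+2\eta)^2}\cdot\frac{yn^2}{r^2}\ge(1-8\eta)\frac{2k}r=(2-\varepsilon)\frac kr.\qedhere \]
\end{proof}

For the last part we use a theorem of Haxell \cite{Haxell}: if the vertices of a graph of maximum degree at most $d$ are partitioned into nonempty sets of size at least $2d$, then some independent set meets all of these sets.

\begin{proof}[Proof of Theorem~\ref{thm:phi}(iv)]
We use the notation $p,a,D,\xi$ of Section~\ref{sec:main}. If $a$ is bounded by an absolute constant, then the single clique given by Tur\'an's theorem suffices. So let $a$ be large. After deleting edges and applying Lemma~\ref{lem:divisible}, it is enough to prove $\nu_r(G)=\Omega(k)$ when
\[ e(G)=(1-1/p)n^2/2+k\qquad\text{and}\qquad1\le k\le a/500. \]
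Put $\xi_0=10^{-6}$. If $\xi\ge\xi_0$, then Lemma~\ref{lem:sample} and the first part of Lemma~\ref{lem:design} give $\nu_r(G)=\Omega(a)$.

Assume that $\xi<\xi_0$, and take a $p$-partition with exactly $D\ge k$ edges inside the classes. By \eqref{eq:identity}, at most $D$ pairs between classes are non-edges, and every class has at least $0.9a$ vertices. Call a vertex \emph{poor} if it has fewer than $a/10$ neighbors in some class other than its own. Call it \emph{heavy} if it lies in more than $a/100$ wrong pairs.

By optimality, a poor vertex has fewer than $a/10$ neighbors in its own class, while it has at least $0.8a$ non-neighbors in other classes. So at most $D/4$ of the edges inside classes have a poor endpoint. There are at most $400D/a=400\xi a$ heavy vertices, and they span at most $8\cdot10^4\,\xi D\le D/4$ edges. We can therefore fix $\lceil k/2\rceil$ edges inside classes, each with no poor endpoint and at most one heavy endpoint.

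We extend these edges to $r$-cliques one at a time. Let $uv$ be the current edge. In each of the other $p-1$ classes, consider the common neighbors of $u$ and $v$ that are not heavy, are not endpoints of fixed edges, and lie in no earlier clique. There are at least
\[ a/10-a/100-400\xi_0a-3k\ge a/20 \]
of them, and each has at most $a/100$ non-neighbors outside its own class. Haxell's theorem, applied to the graph of non-edges between these sets, extends $uv$ to an $r$-clique. Any two of the resulting cliques share at most one vertex, so $\nu_r(G)\ge k/2$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Let $\tau_r(G)$ be the least number of edges that meet all $r$-cliques of $G$. In connection with Tuza's conjecture, Yuster \cite{Yuster} showed that $\tau_r(G)$ is at most $\lfloor r^2/4\rfloor$ times its fractional relaxation. Above the Tur\'an density a linear factor suffices, even for integer packings. Indeed, $\tau_r(G)\le D_r(G)\le n^2/r$, so Theorem~\ref{thm:main}(a) gives $\tau_r(G)=O(r)\,\nu_r(G)$ whenever \eqref{eq:hyp} holds and $r\le c\sqrt n$. The complete graph shows that this order is best possible.

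We have not found the leading constant of $\phi_r(n,k)$ for all $k$. For $r=o(\sqrt n)$, Theorem~\ref{thm:phi} is asymptotically sharp when $k=o(n^2/r^2)$ and when $k$ is asymptotic to its maximum. In between it gives only the order of magnitude, so it does not settle the question of Balogh and Wigal \cite{BW} about the exact asymptotics at intermediate densities.

In the window $c\sqrt n<r<2\sqrt n$, our results give the order of magnitude only for $k=O(n/r)$. Across this window $\nu_r(K_n)$ falls from order $n$ to order $\sqrt n$. It would be interesting to locate the corresponding drop of $\phi_r(n,k)$ as a function of $k$.

\end{document}
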